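# On wavenumber-explicit convergence of the Helmholtz FEM on polygons and polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that corners and edges do not change the resolution conditions for the finite element method (FEM) applied to the Helmholtz equation with wavenumber $k$. We consider impedance and sound-soft boundaries on Lipschitz polygons and polyhedra whose solution operator satisfies the nontrapping bound. For every degree $p$, the method is stable, and its error is controlled uniformly in $k$, if $k^{2p+1}h^{2p}$ is small. The same holds if $kh/p$ is small and $p\ge 1+\log_2k$. No local mesh refinement is needed. Furthermore, on suitably graded meshes the $hp$-FEM is quasi-optimal with $O(k^d)$ unknowns, also for $d=3$.

**Keywords:** Helmholtz equation · pollution effect · duality argument · edge and corner singularities

## 1 Introduction

The accuracy of the FEM for the Helmholtz equation deteriorates with growing wavenumber $k$ if the degree $p$ and the number of unknowns per wavelength are fixed. For nontrapping problems with smooth boundaries, two resolution conditions are known to control this pollution effect:

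$$k^{2p+1}h^{2p}\ \text{ small}\quad(h\text{-FEM}),\qquad\qquad kh/p\ \text{ small and }\ p\gtrsim\log k\quad(hp\text{-FEM}).\tag{1.1}$$

Both are derived by duality arguments. The first uses an elliptic shift theorem up to $H^{p+1}$, and the second uses shift theorems of all orders. On a polyhedron, in general only a shift into $H^{1+s}$ with some $s\in(1/2,1]$ is available. The same arguments then require $k(kh)^{2s}$ to be small, irrespective of $p$. To our knowledge, it has been open whether the conditions (1.1) suffice on polyhedra.

We show that they do. More precisely, let $\Lambda$ be the stability constant of the continuous problem, normalized so that $\Lambda=O(1)$ is the nontrapping bound. Theorem 4.2 gives existence of the FEM solution and error bounds on every shape-regular mesh for which

$$\Lambda\left[\frac{kh}{p}+k\left(\frac{(2kh)^p}{p!}\right)^2\right]\quad\text{is sufficiently small.}$$

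For bounded $\Lambda$, this covers both conditions in (1.1) (Corollary 4.3). In the second part of the paper, we obtain quasi-optimality with a $k$-independent constant from $O(k^d)$ unknowns (Theorem 5.2).

Our starting point is the weighted duality argument of Horger, Melenk, and Wohlmuth [12] for the Poisson problem. They compensate for the missing regularity of the dual solution with powers of a regularized distance to the boundary. They exploit that a strip along the boundary contributes the square root of its width twice: once for the solution, and once for dual data supported in the strip. We use this mechanism with a strip of width $1/k$. In [12], the smallness of the solution on the strip comes from half an order of additional Sobolev regularity. For a wave, this would cost the factor $k^{1/2}$ that we wish to gain. We therefore derive the smallness from the equation (Theorem 2.5).

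The first condition in (1.1) goes back to the one-dimensional analysis of Ihlenburg and Babuška [13], and it reflects the phase error of the method [1]. For smooth boundaries it was established by Du and Wu [6] and, in great generality, by Galkowski and Spence [9]. The case $p=1$ requires only $H^2$-regularity [27]. The work closest to ours is that of Chaumont-Frelet and Nicaise [4], who show for linear elements in two dimensions that reentrant corners do not increase the pollution effect. The second condition is due to Melenk and Sauter [19, 20]; see [2, 17] for extensions. Polygons are treated in [7, 20] on meshes that are geometrically refined at the corners. We are not aware of a corresponding result for polyhedra.

### 1.1 Notation

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded, connected Lipschitz polygon or polyhedron with boundary $\Gamma$ and outer normal $n$. Let $\mathcal E$ be the set of vertices ($d=2$) or the union of the closed edges ($d=3$). The sides of a polygon are also called faces. We write $\|\cdot\|_G$ for the norm of $L^2(G)$ and omit $G=\Omega$. For $k\ge1$ we set

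$$a:=1/k,\quad \delta:=\operatorname{dist}(\cdot,\Gamma),\quad \tilde\delta:=a+\delta,\quad r:=\operatorname{dist}(\cdot,\mathcal E),\quad S_t:=\{x\in\Omega\,|\,\delta(x)<t\}.$$

The weight in our duality argument is $\mu:=1+k^{1/2}(k\tilde\delta)^{-5/2}$. It satisfies

$$1\le\mu\le2k^{1/2},\qquad \mu\sim k^{1/2}\ \text{ on }S_{2a},\qquad|\nabla\mu|\lesssim k\mu.\tag{1.2}$$

We use the inner product $(u,v)_{1,k}:=(\nabla u,\nabla v)+k^2(u,v)$ with norm $\|\cdot\|_{1,k}$, the corresponding norm $\|\cdot\|_{1,k,G}$ on subsets $G$, and

$$|||v|||:=\|\mu\nabla v\|+k\|\mu v\|.$$

Implied constants depend only on $\Omega$ and the shape regularity of the mesh, unless stated otherwise.

For $0<t\le1$, let $\chi_t$ be a smooth cut-off function with $\chi_t=1$ for $\delta\le t/2$, $\chi_t=0$ for $\delta\ge t$, and $|\nabla^j\chi_t|\lesssim t^{-j}$. We recall the scaled trace and Friedrichs inequalities

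$$\|v\|_\Gamma\lesssim t^{-1/2}\|v\|_{S_t}+t^{1/2}\|\nabla v\|_{S_t},\qquad \|v\|_{S_t}\lesssim t^{1/2}\|v\|_\Gamma+t\|\nabla v\|_{S_{Ct}}.\tag{1.3}$$

They also hold for each component of $\Gamma$ separately. In particular,

$$k\|v\|_\Gamma\lesssim k^{1/2}\|v\|_{1,k,S_a}\lesssim|||v|||.\tag{1.4}$$

### 1.2 Model problem

Let $\Gamma$ be the disjoint union of $\Gamma_D$ and $\Gamma_R\neq\emptyset$, each of which is a union of components of $\Gamma$. For $f\in L^2(\Omega)$ and $g\in L^2(\Gamma_R)$ we consider

$$-\Delta u-k^2u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma_D,\qquad\partial_nu-iku=g\ \text{ on }\Gamma_R.$$

Let $V:=\{v\in H^1(\Omega)\,|\,v=0\text{ on }\Gamma_D\}$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\Gamma_R)$. The weak solution $u\in V$ satisfies

$$b(u,v):=(\nabla u,\nabla v)-k^2(u,v)-ik\langle u,v\rangle=(f,v)+\langle g,v\rangle\qquad\forall v\in V.\tag{1.5}$$

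This problem is uniquely solvable by the Fredholm alternative and unique continuation. Since $b(v,y)=b(\bar y,\bar v)$, solutions of the dual problem are complex conjugates of solutions of (1.5).

**Assumption 1.1.** The number $\Lambda=\Lambda(k)\ge1$ is such that $k\|u\|\le\Lambda\|f\|$ for all solutions of (1.5) with $g=0$.

**Remark 1.2.** Such a number always exists, and we track the dependence on it. It can be taken independent of $k$ if $x\cdot n\ge c>0$ on $\Gamma_R$ and $x\cdot n\le0$ on $\Gamma_D$ [10, 11, 21]. Examples are the impedance problem on a domain that is star-shaped with respect to a ball, and a star-shaped sound-soft obstacle in a box.

Let $\mathcal T$ be a shape-regular, affine, simplicial triangulation of $\Omega$ with element diameters $h_K\le h$. Let $S^{p,1}(\mathcal T)$ be the space of continuous piecewise polynomials of degree $p\ge1$, and set

$$V_h:=S^{p,1}(\mathcal T)\cap V,\qquad E(v):=\inf_{v_h\in V_h}\|v-v_h\|_{1,k}.$$

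There is a linear, elementwise defined, polynomial preserving operator $\Pi:H^2(\Omega)\to S^{p,1}(\mathcal T)$ that maps $H^2(\Omega)\cap V$ into $V_h$ and satisfies

$$\frac p{h_K}\|v-\Pi v\|_K+\|\nabla(v-\Pi v)\|_K\lesssim\frac{h_K}p\inf_{q\in\mathcal P_p}\|\nabla^2(v-q)\|_K\qquad\forall K\in\mathcal T;\tag{1.6}$$

see [19, Appendix B] and [18]. If $kh/p\le1$, the left-hand side dominates $\|v-\Pi v\|_{1,k,K}$. The FEM solution $u_h\in V_h$ is defined by

$$b(u_h,v)=(f,v)+\langle g,v\rangle\qquad\forall v\in V_h.\tag{1.7}$$

We measure the resolution by

$$\vartheta:=\frac{(2kh)^p}{p!}\le\Big(\frac{2e\,kh}p\Big)^p,\qquad\qquad\eta:=\Big(\frac hp\Big)^{1/2}+\vartheta.$$

## 2 Regularity

### 2.1 Preliminaries

For $v\in V$ with $\Delta v\in L^2(\Omega)$ and $\partial_nv\in L^2(\Gamma_R)$ we set

$$N(v):=k^{1/2}\|v\|_{1,k}+k^{-1/2}\|\Delta v\|+\|\partial_nv\|_{\Gamma_R}.$$

The only global shift theorem that we need is a scaled form of the results of Jerison and Kenig.

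**Lemma 2.1.** *If $N(v)<\infty$, then*

$$\|v\|_{H^{3/2}(\Omega)}+\|\nabla v\|_\Gamma+\sup_{t>0}t^{-1/2}\|\nabla v\|_{S_t}+\|r^{-1/2}(|\nabla v|+k|v|)\|\lesssim N(v).$$

*Proof.* We use the following result of [14, 15, 16]. Consider a harmonic function on a bounded Lipschitz domain with connected boundary, with Dirichlet data in $H^1$ or Neumann data in $L^2$. Then the function belongs to $H^{3/2}$, and the nontangential maximal function of its gradient is square integrable. The corresponding bounds depend only on the Lipschitz character.

The dilated domains $k\Omega$, $k\ge1$, are uniformly Lipschitz. Localize the dilated function by a partition of unity with supports of fixed size and bounded overlap. Interior pieces are in $H^2$. Each boundary piece is supported in a Lipschitz graph domain, on whose boundary it has either vanishing trace or Neumann data in $L^2$. After subtraction of a Newton potential, which is in $H^2$, the quoted result applies. Summing the squares and scaling back bounds the first three terms. For $t\gtrsim a$, the third bound is trivial.

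Since $\mathcal E$ has codimension two, the fractional Hardy inequality in the plane gives $\|r^{-1/2}z\|\lesssim\|z\|_{H^{1/2}(\Omega)}$. We apply it to $z=\nabla v$ and to $z=kv$, noting $k\|v\|_{H^{1/2}(\Omega)}\lesssim k^{1/2}\|v\|_{1,k}$. ∎

**Lemma 2.2.** *The solution of (1.5) satisfies*

$$|||u|||+N(\chi_au)\lesssim k\|\mu u\|+k^{-1/2}\|f\|+\|g\|_{\Gamma_R}.$$

*The bound for $|||u|||$ also holds, without the term involving $g$, for $u\in H^1_0(\Omega)$ with $-\Delta u-k^2u=f$.*

*Proof.* In both cases we test with $\mu^2u$ and take real parts. By (1.2),

$$\|\mu\nabla u\|^2\lesssim k^2\|\mu u\|^2+k\|\mu u\|\|\mu\nabla u\|+k^{1/2}\|f\|\|\mu u\|+k\|g\|_{\Gamma_R}\|u\|_\Gamma.$$

With (1.4), this bounds $|||u|||$. The bound for $N(\chi_au)$ follows from (1.4), from $\|\Delta(\chi_au)\|\lesssim\|f\|+k\|u\|_{1,k,S_a}$, and from $\partial_n(\chi_au)=g+iku$ on $\Gamma_R$. ∎

### 2.2 A weighted estimate for polygons and polyhedra

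The next lemma says that, up to the data, the strip $S_{1/k}$ carries only a fraction $O(1/k)$ of the energy of a wave that vanishes on $\Gamma$. We use multipliers of Morawetz type [22, 23]. The positivity at the edges is of the kind familiar from inverse-square potentials [3].

**Lemma 2.3.** *Let $v\in H^1_0(\Omega)$ and $F:=-\Delta v-k^2v\in L^2(\Omega)$. Then*

$$|||v|||\lesssim\|v\|_{1,k}+\|\mu^{-1}F\|.$$

*Proof.* Set

$$B:=\|v\|_{1,k}^2+\int_\Omega|F|\,\big(|\nabla v|+k|v|+r^{-1}|v|\big).$$

We estimate $v$ in terms of $B$ successively near vertices, edges, and faces.

*1. step (multiplier identity):* Lemma 2.1 also holds with $\Gamma_D=\Gamma$. Hence $\nabla v\in L^2(\Gamma)$ and $r^{-1/2}\nabla v\in L^2(\Omega)$. Friedrichs' inequality on the sets $\{r<2^{-j}\}$ and summation over $j$ give $r^{-3/2}v\in L^2(\Omega)$.

For smooth real vector fields $X$ we have Rellich's identity

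$$2\operatorname{Re}\int_\Omega F\,X\cdot\nabla\bar v=\int_\Omega\Big(2\operatorname{Re}\nabla X(\nabla v,\nabla\bar v)-\operatorname{div}X\,(|\nabla v|^2-k^2|v|^2)\Big)-\int_\Gamma X\cdot n\,|\partial_nv|^2.$$

It is valid at this level of regularity by the density result of [5]; see also [21]. A field with $X\cdot n\ge c>0$ yields $\|\partial_nv\|_\Gamma^2\lesssim B$.

Next, take $X=\nabla\varphi$ and add the real part of the equation tested with $(\Delta\varphi)v$. This gives

$$\begin{aligned}J(\varphi)&:=\int_\Omega\Big(2\nabla^2\varphi(\nabla v,\nabla\bar v)-\tfrac12\Delta^2\varphi\,|v|^2\Big)\\&\phantom{:}=\int_\Gamma\partial_n\varphi\,|\partial_nv|^2+\operatorname{Re}\int_\Omega F\,(2\nabla\varphi\cdot\nabla\bar v+\Delta\varphi\,\bar v).\end{aligned}$$

The identity extends to functions $\varphi$ that are smooth away from a vertex or closed edge $M$ and satisfy $|\nabla^j\varphi|\lesssim\operatorname{dist}(\cdot,M)^{1-j}$ for $0\le j\le4$. To see this, cut off $\varphi$ near $M$ and use dominated convergence with the integrability noted above. We conclude that

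$$|J(\varphi)|\lesssim B\qquad\text{if }\ |\nabla\varphi|\lesssim1\ \text{ and }\ |\Delta\varphi|\lesssim k+r^{-1}.\tag{2.1}$$

Below, $\zeta$ is a fixed smooth function with $0\le\zeta\le1$, $\zeta=1$ on $[0,1]$, and $\zeta=0$ on $[2,\infty)$. The constant $c>0$ is sufficiently small, depending on $\Omega$.

*2. step (vertices, $d=3$):* Let $\rho$ be the distance from a vertex, and let $\nabla_\perp$ be the non-radial part of the gradient. For $\rho>0$ we have $\nabla^2\rho(\nabla v,\nabla\bar v)=\rho^{-1}|\nabla_\perp v|^2$ and $\Delta^2\rho=0$. We use (2.1) with $\varphi=\zeta(\rho/c)\rho$. The region $\rho>c$ contributes $O(\|v\|_{1,k}^2)$. Together with Friedrichs' inequality on the spherical cross sections of $\Omega$, we obtain

$$\int_{\Omega\cap\{\rho<c\}}\rho^{-1}|\nabla_\perp v|^2+\rho^{-3}|v|^2\lesssim B.\tag{2.2}$$

*3. step (edges for $d=3$, vertices for $d=2$):* We claim that

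$$\int_\Omega r^{-3}|v|^2+a^2(a+r)^{-3}|\nabla v|^2\lesssim B.\tag{2.3}$$

Let $d=3$, and consider an edge of length $L$ with interior angle $\alpha<2\pi$. Introduce cylindrical coordinates $(\sigma,\theta,z)$ in which the edge is $\{\sigma=0,\ 0<z<L\}$. Choose a smooth positive function $\ell(z)\sim c\min\{z,L-z\}$ that equals $cz$ near $0$ and $c(L-z)$ near $L$. Within $\{\sigma<2\ell(z)\}$, the domain coincides with the wedge $\{0<\theta<\alpha\}$. Take $\varphi=\zeta(\sigma/\ell(z))\,\sigma$, extended by zero.

On $\{\sigma<\ell\}$, the integrand of $J(\varphi)$ is $\sigma^{-3}(2|\partial_\theta v|^2-\frac12|v|^2)$. Since $v$ vanishes for $\theta\in\{0,\alpha\}$, the integral over this set is at least

$$\Big(\frac{2\pi^2}{\alpha^2}-\frac12\Big)\int_{\Omega\cap\{\sigma<\ell\}}\sigma^{-3}|v|^2.$$

The constant is positive because $\alpha<2\pi$.

On $\{\ell\le\sigma\le2\ell\}$, the derivatives of $\varphi$ are bounded away from the endpoints. Near an endpoint, $\varphi$ is homogeneous of degree one about that point. Its Hessian therefore annihilates the radial direction. Moreover, $|\nabla^2\varphi|\lesssim\rho^{-1}$ and $|\Delta^2\varphi|\lesssim\rho^{-3}$ on this set. By (2.2), its contribution to $J(\varphi)$ is $O(B)$.

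Thus (2.1) bounds the integral of $r^{-3}|v|^2$ over the sets $\{\sigma<\ell\}$. Outside their union, $r$ is comparable to the distance from the vertices, and (2.2) applies. For $d=2$, we use the same computation with $\varphi=\zeta(\sigma/c)\sigma$ in polar coordinates at each vertex. This bounds the first term in (2.3).

For the second term, we test the equation with $a^2(a+r)^{-3}v$. Since $ka=1$, Young's inequality gives

$$\int_\Omega a^2(a+r)^{-3}|\nabla v|^2\lesssim\int_\Omega(a+r)^{-3}|v|^2+k\int_\Omega|F||v|\lesssim B.$$

*4. step (faces):* Fix a face $G$ and write $x=x'-sn$ with $x'\in G$. Let now $\ell(x')$ be a smooth regularized distance from $x'$ to the relative boundary of $G$ [25, Ch. VI]. The set $\{0<s<2c\ell(x')\}$ lies in $\Omega$, and on it $\delta\sim s$ and $r\sim\ell$. Define, with extension by zero,

$$\psi:=\zeta\big(s/(c\ell)\big)\,\big(1-\zeta(\ell/a)\big),\qquad\varphi:=\psi^2\,\frac{a^2}{a+s}.$$

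On $\operatorname{supp}\nabla\psi$ we have $a+s\sim r\sim a+r$ and $|\nabla^j\psi|\lesssim r^{-j}$. Hence (2.1) applies. All terms in $J(\varphi)$ that contain a derivative of $\psi$ are bounded by

$$C\int_{\operatorname{supp}\nabla\psi}a^2r^{-3}\big(|\nabla v|^2+r^{-2}|v|^2\big)\lesssim B,$$

where we used (2.3). The same bound holds for the error made in replacing $\psi\,\partial_sv$ with $\partial_s(\psi v)$. Therefore

$$a^2\int_\Omega4(a+s)^{-3}|\partial_s(\psi v)|^2-12(a+s)^{-5}|\psi v|^2\le CB.$$

For compactly supported $w$ with $w(0)=0$, integration by parts and the Cauchy–Schwarz inequality give Hardy's inequality

$$4\int_0^\infty(a+s)^{-5}|w|^2\,ds\le\int_0^\infty(a+s)^{-3}|w'|^2\,ds.$$

Since $16>12$, we infer $a^2\int_\Omega(a+s)^{-5}|\psi v|^2\lesssim B$.

Outside the union of the sets $\{\psi=1\}$ over all faces, we have $\tilde\delta\gtrsim r$ and hence $a^2\tilde\delta^{-5}\lesssim r^{-3}$. With (2.3), we obtain $\int_\Omega a^2\tilde\delta^{-5}|v|^2\lesssim B$. Since $a^2\tilde\delta^{-5}=k^2(\mu-1)^2$, this shows

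$$k^2\|\mu v\|^2\lesssim B.$$

*5. step:* By $r\ge\delta$ and Hardy's inequality in $H^1_0(\Omega)$, we have $\|r^{-1}\mu v\|\lesssim\|\nabla(\mu v)\|\lesssim|||v|||$. Thus

$$B\lesssim\|v\|_{1,k}^2+\|\mu^{-1}F\|\,|||v|||.$$

Lemma 2.2, the fourth step, and $k^{-1/2}\le2\mu^{-1}$ give $|||v|||^2\lesssim B+\|\mu^{-1}F\|^2$. Young's inequality finishes the proof. ∎

### 2.3 Stability for weighted right-hand sides

On $\Gamma_R$, the dissipation in the boundary condition takes the place of the vanishing trace.

**Lemma 2.4.** *The solution of (1.5) satisfies*

$$|||u|||\lesssim k\|u\|+D,\qquad D:=\|\mu^{-1}f\|+\|g\|_{\Gamma_R}.$$

*Proof.* By (1.4),

$$|(f,v)+\langle g,v\rangle|\lesssim k^{-1}D\,|||v|||\qquad\forall v\in V.\tag{2.4}$$

The imaginary and real parts of (1.5) with $v=u$ therefore yield

$$k^2\|u\|_\Gamma^2\lesssim D\,|||u|||,\qquad\|u\|_{1,k}^2\lesssim k^2\|u\|^2+D\,|||u|||.\tag{2.5}$$

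Let $U$ solve $-\Delta U+k^2U=0$ with $U=u$ on $\Gamma$. It minimizes $\|\cdot\|_{1,k}$ among all functions with this trace. We compare it with $\chi_{\varepsilon a}u$ for small $\varepsilon>0$. By (1.3) and Lemmas 2.1 and 2.2,

$$\begin{aligned}k^{1/2}\|U\|_{1,k}&\lesssim k^{1/2}\|\nabla u\|_{S_{C\varepsilon a}}+\varepsilon^{-1/2}k\|u\|_\Gamma\\&\lesssim\varepsilon^{1/2}N(\chi_au)+\varepsilon^{-1/2}k\|u\|_\Gamma\\&\lesssim\varepsilon^{1/2}(|||u|||+D)+\varepsilon^{-1/2}k\|u\|_\Gamma.\end{aligned}\tag{2.6}$$

The functions $\chi_aU$ and $(\Delta+k^2)(\chi_aU)$ vanish outside $S_a$, and the latter has $L^2$-norm $O(k\|U\|_{1,k})$. Hence

$$|||\chi_aU|||+\|\mu^{-1}(\Delta+k^2)(\chi_aU)\|\lesssim k^{1/2}\|U\|_{1,k}.$$

We apply Lemma 2.3 to $u-\chi_aU\in H^1_0(\Omega)$ and then use (2.5) and (2.6):

$$\begin{aligned}|||u|||&\lesssim\|u\|_{1,k}+D+k^{1/2}\|U\|_{1,k}\\&\lesssim k\|u\|+D+\varepsilon^{1/2}|||u|||+\varepsilon^{-1/2}\big(D\,|||u|||\big)^{1/2}.\end{aligned}$$

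It remains to fix $\varepsilon$ sufficiently small and to apply Young's inequality. ∎

The following theorem shows that the weight can be inserted on both sides of the stability estimate.

**Theorem 2.5.** *Let Assumption 1.1 hold. Then the solution of (1.5) satisfies*

$$\|\mu\nabla u\|+k\|\mu u\|\lesssim\Lambda\big(\|\mu^{-1}f\|+\|g\|_{\Gamma_R}\big).$$

*Proof.* Let $y\in V$ solve $b(v,y)=(v,u)$ for all $v\in V$. Lemma 2.4, Assumption 1.1, and $\mu\ge1$ give $|||y|||\lesssim\Lambda\|u\|$. By (2.4),

$$\|u\|^2=b(u,y)\lesssim k^{-1}D\,\Lambda\|u\|.$$

We insert $k\|u\|\lesssim\Lambda D$ in Lemma 2.4. ∎

## 3 Approximation of Helmholtz solutions

Throughout this section we assume $kh/p\le1$.

**Lemma 3.1.** *If $v\in V$ and $N(v)<\infty$, then $E(v)\lesssim(h/p)^{1/2}N(v)$.*

*Proof.* Set $t:=h/p\le a$. Extend $v$ to $H^{3/2}(\mathbb R^d)$, and let $v_t$ be obtained by restricting the Fourier transform to $|\xi|\le1/t$. Lemma 2.1 gives

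$$\|v-v_t\|+t\|\nabla(v-v_t)\|+t^2\|\nabla^2v_t\|\lesssim t^{3/2}N(v).$$

Let $S^D_t$ and $\chi^D_t$ be defined like $S_t$ and $\chi_t$, with $\Gamma_D$ in place of $\Gamma$. By (1.3) and Lemma 2.1,

$$\|v\|_{S_t^D}+t\|\nabla v\|_{S_t^D}\lesssim t^{3/2}N(v).$$

Hence $\|\nabla^j(\chi_t^Dv_t)\|\lesssim t^{3/2-j}N(v)$ for $j=0,1,2$. The function $\tilde v:=(1-\chi^D_t)v_t$ belongs to $H^2(\Omega)\cap V$. By (1.6),

$$\|v-\Pi\tilde v\|_{1,k}\lesssim\|v-\tilde v\|_{1,k}+t\|\nabla^2\tilde v\|\lesssim t^{1/2}N(v).\qquad∎$$

**Lemma 3.2.** *If the Fourier transform of $v\in L^2(\mathbb R^d)$ is supported in $\{|\xi|\le2k\}$, then $\|v-\Pi v\|_{1,k}\lesssim\vartheta k\|v\|_{\mathbb R^d}$.*

*Proof.* For $p=1$, this is immediate from (1.6). For $p\ge2$, let $q_y$ be the Taylor polynomial of $v$ of degree $p$ at $y\in K$. With the Frobenius norm for tensors, we have for $x\in K$

$$|\nabla^2(v-q_y)(x)|\le\frac{h^{p-1}}{(p-2)!}\int_0^1(1-s)^{p-2}\,|\nabla^{p+1}v(y+s(x-y))|\,ds.$$

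Take the $L^2(K\times K)$-norm, and change variables in $x$ for $s\ge1/2$ and in $y$ otherwise. This shows that for some $y\in K$

$$\|\nabla^2(v-q_y)\|_K\le2^{d/2}\frac{h^{p-1}}{(p-1)!}\|\nabla^{p+1}v\|_K.$$

We conclude with (1.6) and $\|\nabla^{p+1}v\|_{\mathbb R^d}\le(2k)^{p+1}\|v\|_{\mathbb R^d}$. ∎

We now combine a cut-off at distance $1/k$ from $\Gamma$ with the frequency splitting of [17, 19]. The cut-off removes the need for higher order regularity at the boundary, and the weight $\mu$ accounts for its cost.

**Lemma 3.3.** *The solution of (1.5) satisfies*

$$E(u)\lesssim\eta\,\big(k\|\mu u\|+k^{-1/2}\|f\|+\|g\|_{\Gamma_R}\big).\tag{3.1}$$

*In particular, under Assumption 1.1,*

$$E(u)\lesssim\Lambda\eta\,\big(\|\mu^{-1}f\|+\|g\|_{\Gamma_R}\big).\tag{3.2}$$

*Proof.* Denote the expression in parentheses in (3.1) by $Q$. Lemmas 2.2 and 3.1 give $E(\chi_au)\lesssim(h/p)^{1/2}Q$.

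The function $u^\circ:=(1-\chi_a)u$, extended by zero, belongs to $H^2(\mathbb R^d)$. By (1.4) and Lemma 2.2, $F:=-(\Delta+k^2)u^\circ$ satisfies

$$\|F\|_{\mathbb R^d}\lesssim\|f\|+k\|u\|_{1,k,S_a}\lesssim k^{1/2}Q.$$

Split $u^\circ=u_L+u_H$ into its parts with frequencies $|\xi|\le2k$ and $|\xi|>2k$. Plancherel's theorem gives $\|u_L\|_{\mathbb R^d}\lesssim\|u\|$ and $\|\nabla^2u_H\|_{\mathbb R^d}\le\frac43\|F\|_{\mathbb R^d}$. Since $u^\circ$ vanishes on $\Gamma$, we have $\Pi u^\circ\in V_h$. The linearity of $\Pi$, Lemma 3.2, and (1.6) yield

$$\|u^\circ-\Pi u^\circ\|_{1,k}\lesssim\vartheta k\|u\|+\frac hpk^{1/2}Q\lesssim\eta Q.$$

This proves (3.1). The bound (3.2) follows from Theorem 2.5 and (1.2). ∎

## 4 FEM error analysis

As in the elliptic projection arguments of [6, 8, 9], we gain the approximation factor twice. We organize the argument around the residual.

**Lemma 4.1.** *Let Assumption 1.1 hold and let $kh/p\le1$. Let $e\in V$ satisfy $b(e,v)=0$ for all $v\in V_h$. Define $w\in V$ by $(w,v)_{1,k}=b(e,v)$ for all $v\in V$. Then*

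$$\|\mu e\|\lesssim\Lambda\eta\|w\|_{1,k},\tag{4.1}$$

$$\|w\|_{1,k}\le E(e)+C\Lambda k\eta^2\|w\|_{1,k}.\tag{4.2}$$

*Proof.* Since $w$ is orthogonal to $V_h$,

$$|(w,v)_{1,k}|\le\|w\|_{1,k}\,E(v)\qquad\forall v\in V.\tag{4.3}$$

*1. step:* Let $y\in V$ solve the weighted dual problem $b(v,y)=(v,\mu^2e)$ for all $v\in V$. By (4.3) and (3.2),

$$\|\mu e\|^2=b(e,y)=(w,y)_{1,k}\lesssim\|w\|_{1,k}\,\Lambda\eta\|\mu e\|.$$

This is (4.1).

*2. step:* A second duality argument controls $X:=(k\|w\|^2+\|w\|^2_{\Gamma_R})^{1/2}$. Let $\psi\in V$ solve

$$(v,\psi)_{1,k}=k(v,w)+\langle v,w\rangle\qquad\forall v\in V.$$

By (1.4), $\|\psi\|_{1,k}\lesssim k^{-1/2}X$. Furthermore, $\Delta\psi=k^2\psi-kw$ in $\Omega$ and $\partial_n\psi=w$ on $\Gamma_R$. Hence $N(\psi)\lesssim X$. From $X^2=(w,\psi)_{1,k}$, (4.3), and Lemma 3.1 we get

$$k^{1/2}\|w\|+\|w\|_{\Gamma_R}\lesssim(h/p)^{1/2}\|w\|_{1,k}.\tag{4.4}$$

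*3. step:* The function $z:=e-w$ satisfies

$$b(z,v)=(w,v)_{1,k}-b(w,v)=2k^2(w,v)+ik\langle w,v\rangle\qquad\forall v\in V.$$

It thus solves (1.5) with $f=2k^2w$ and $g=ikw$. We use (3.1) and $\mu\le2k^{1/2}$, followed by (4.1) and (4.4):

$$E(z)\lesssim\eta\big(k\|\mu e\|+k^{3/2}\|w\|+k\|w\|_{\Gamma_R}\big)\lesssim\Lambda k\eta^2\|w\|_{1,k}.$$

Now (4.2) follows from $\|w\|_{1,k}=E(w)\le E(e)+E(z)$. ∎

The following theorem is our main result.

**Theorem 4.2.** *Let Assumption 1.1 hold. There is $c_0\in(0,1]$, depending only on $\Omega$ and the shape regularity of $\mathcal T$, such that the following is true. If*

$$\Lambda k\eta^2\le c_0,\qquad\eta=\Big(\frac hp\Big)^{1/2}+\frac{(2kh)^p}{p!},\tag{4.5}$$

*then (1.7) has a unique solution, and*

$$\|u-u_h\|_{1,k}\lesssim(1+\Lambda k\eta)\,E(u),\qquad\|\mu(u-u_h)\|\lesssim\Lambda\eta\,E(u).\tag{4.6}$$

*Furthermore,*

$$\|u-u_h\|_{1,k}\lesssim(\eta+\Lambda k\eta^2)\,\big(k\|u\|+\|f\|+\|g\|_{\Gamma_R}\big).\tag{4.7}$$

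*Proof.* Condition (4.5) implies $kh/p\le1$. Let $u_h$ be any solution of (1.7) and set $e:=u-u_h$, so that $E(e)=E(u)$. For small $c_0$, the estimate (4.2) gives

$$\|w\|_{1,k}\le2E(u).\tag{4.8}$$

The identity $\|e\|_{1,k}^2=\operatorname{Re}(w,e)_{1,k}+2k^2\|e\|^2$ implies

$$\|e\|_{1,k}\lesssim\|w\|_{1,k}+k\|e\|.\tag{4.9}$$

Together with (4.1), these bounds prove (4.6). For vanishing data they show $u_h=0$, so that the finite-dimensional problem (1.7) is uniquely solvable.

Finally, (3.1) and Lemma 2.4 give $E(u)\lesssim\eta(k\|u\|+\|f\|+\|g\|_{\Gamma_R})$. Inserting this in (4.6) yields (4.7). ∎

**Corollary 4.3.** *Let Assumption 1.1 hold with $\Lambda$ independent of $k$. The constants below may depend on $\Lambda$ and, in (i), on $p$.*

*(i) ($h$-FEM) Fix $p\ge1$. If $k^{2p+1}h^{2p}$ is sufficiently small, then $u_h$ exists, is unique, and satisfies*

$$\|u-u_h\|_{1,k}\lesssim\big(h^{1/2}+kh+k^{2p+1}h^{2p}\big)\big(\|f\|+\|g\|_{\Gamma_R}\big).$$

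*(ii) ($hp$-FEM) There is $c_1>0$ such that, if*

$$kh/p\le c_1\qquad\text{and}\qquad p\ge1+\log_2k,\tag{4.10}$$

*then $u_h$ exists, is unique, and satisfies*

$$\|u-u_h\|_{1,k}\lesssim\Big(\Big(\frac hp\Big)^{1/2}+\frac{kh}p\Big)\big(\|f\|+\|g\|_{\Gamma_R}\big).$$

*In both cases, $\|u_h\|_{1,k}\lesssim\|f\|+\|g\|_{\Gamma_R}$.*

*Proof.* In case (i), $k\eta^2\lesssim kh+k(kh)^{2p}$. Since $k\ge1$, the smallness of $k(kh)^{2p}$ implies that of $kh$.

In case (ii), take $c_1\le1/12$. Then

$$\vartheta\le6\,\frac{kh}p\,2^{1-p}\le6\,\frac hp\le\frac1k.\tag{4.11}$$

Hence $\eta\lesssim(h/p)^{1/2}$ and $k\eta^2\lesssim kh/p$. In both cases, the assertions follow from (4.7) and Theorem 2.5. ∎

**Remark 4.4.** If $\|f\|+\|g\|_{\Gamma_R}\lesssim\|u\|_{1,k}$, as for a plane wave when $\Gamma_D=\emptyset$, then (4.7) bounds the relative error. By Corollary 4.3(ii), a prescribed accuracy is reached on quasi-uniform meshes with a number of unknowns per wavelength that does not depend on $k$.

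**Remark 4.5.** If $\Lambda$ grows with $k$, then (4.5) contains the condition that $\Lambda kh/p$ be small, in addition to the one known for smooth boundaries. We do not claim that this additional condition is sharp. Sound-hard boundaries are not covered, since Lemma 2.4 needs control of the trace of $u$.

## 5 Quasi-optimality on graded meshes

Under (4.10), the factor $1+\Lambda k\eta$ in (4.6) may still grow like $k^{1/2}$. We now remove this growth by a mesh refinement of lower order cost. Set

$$R:=\min\{r,a\},\qquad H:=k^{-1/2}\big(k^{-2}+\delta+R\big)^{3/4}.$$

We consider shape-regular meshes with

$$h_K\le\inf_KH\qquad\forall K\in\mathcal T.\tag{5.1}$$

**Lemma 5.1.** *Let Assumption 1.1 and (5.1) hold, and let $p\ge2$, $kh/p\le1$, and $k\vartheta\le1$. If $y$ solves (1.5) with $\|f\|=1$ and $g=0$, then $E(y)\lesssim\Lambda/k$.*

*Proof.* Define $y_0\in V$ by $(y_0,v)_{1,k}=(f,v)$ for all $v\in V$. Then $\|y_0\|_{1,k}\le1/k$ and $N(y_0)\lesssim k^{-1/2}$. It therefore suffices to approximate $z:=y-y_0\in V$, which satisfies

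$$-\Delta z+k^2z=2k^2y\ \text{ in }\Omega,\qquad\partial_nz=iky\ \text{ on }\Gamma_R.$$

*1. step (weighted regularity):* Theorem 2.5 and Lemma 2.2 give $|||y|||+N(\chi_ay)\lesssim\Lambda$. Using Lemma 2.1 where $r<a/2$ and (1.2) elsewhere, we get

$$\|R^{-1/2}(|\nabla y|+k|y|+|\nabla z|+k|z|)\|_{S_{2a}}\lesssim\Lambda.\tag{5.2}$$

Cover $S_a$ by sets $U$, each of which is an interior ball or a half-ball on a single face, with radius comparable to the local value of $R$. We may assume that fixed enlargements $U'$ are of the same type, lie in $S_{2a}$, and have bounded overlap; cf. [12, Appendix A]. We apply local $H^2$-regularity to $y$ and then local $H^3$-regularity to $z$. Since $kR\le1$, scaling gives

$$R\|\nabla^2z\|_U+R^2\|\nabla^3z\|_U\lesssim\|z\|_{1,k,U'}+\|y\|_{1,k,U'}+R\|f\|_{U'}.$$

Multiplying by $R^{-1/2}$, summing the squares, and using (5.2), we obtain

$$\|R^{1/2}\nabla^2z\|_{S_a}+\|R^{3/2}\nabla^3z\|_{S_a}\lesssim\Lambda.\tag{5.3}$$

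*2. step (boundary part):* By (5.2) and (5.3), the function $v:=\chi_az$ satisfies

$$\|R^{-1/2}\nabla v\|+\|R^{3/2}\nabla^3v\|\lesssim\Lambda.$$

Let $Iv\in V_h$ be its Scott–Zhang interpolant of degree two [24]. Only elements $K$ whose patch $\omega_K$ meets $S_a$ contribute to the error. For these, $h_K\lesssim a$ and $\delta\lesssim R$ on $\omega_K$.

If $\omega_K$ meets $\{r<k^{-2}\}$, then $R\lesssim k^{-2}$ on $\omega_K$ by (5.1). Hence

$$\|v-Iv\|_{1,k,K}\lesssim\|\nabla v\|_{\omega_K}\lesssim k^{-1}\|R^{-1/2}\nabla v\|_{\omega_K}.$$

Otherwise, (5.1) gives $h_K^2\lesssim k^{-1}R^{3/2}$ on $\omega_K$. Hence

$$\|v-Iv\|_{1,k,K}\lesssim h_K^2\|\nabla^3v\|_{\omega_K}\lesssim k^{-1}\|R^{3/2}\nabla^3v\|_{\omega_K}.$$

Summation yields $E(v)\lesssim\Lambda/k$.

*3. step (interior part):* The function $z^\circ:=(1-\chi_a)z$, extended by zero, satisfies $-(\Delta+k^2)z^\circ=F_1+F_2$ with

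$$F_1:=2k^2(1-\chi_a)y_0,\qquad F_2:=2\nabla\chi_a\cdot\nabla z+z\Delta\chi_a.$$

We have $\|F_1\|\lesssim1$. The function $F_2$ is supported in $\{a/2\le\delta\le a\}$, where $R\sim a$. Thus (5.2) and (5.3) give $\|\nabla F_2\|\lesssim k^{3/2}\Lambda$.

Let $\beta$ be smooth with $\beta(\xi)=1$ for $|\xi|\le3/2$ and $\beta(\xi)=0$ for $|\xi|\ge2$. Write $z^\circ=z_L+z_1+z_2$ with

$$\hat z_L:=\beta(\xi/k)\,\widehat{z^\circ},\qquad\hat z_j:=\frac{1-\beta(\xi/k)}{|\xi|^2-k^2}\,\hat F_j.$$

Lemma 3.2 and (1.6) give

$$\|z_L-\Pi z_L\|_{1,k}+\|z_1-\Pi z_1\|_{1,k}\lesssim\vartheta\Lambda+h/p\lesssim\Lambda/k.$$

The tensor $\nabla^3z_2$ is obtained from $\nabla F_2$ by a Fourier multiplier $m(\xi/k)$, where $m$ is a fixed smooth symbol of order zero. This operator is bounded on $L^2(\mathbb R^d)$. For $|x|\ge a$, its kernel is $O(k^d(k|x|)^{-M})$ for every $M$. Using the first fact on $S_{2a}$ and Young's convolution inequality on $\Omega\setminus S_{2a}$, we get

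$$\|(k\tilde\delta)^{3/2}\nabla^3z_2\|\lesssim\|\nabla F_2\|\lesssim k^{3/2}\Lambda.$$

By (5.1), $h_K^2\lesssim k^{-1}\tilde\delta^{3/2}$ on $K$. Since $p\ge2$, the estimate (1.6) yields $\|z_2-\Pi z_2\|_{1,k}\lesssim\Lambda/k$. As $\Pi z^\circ\in V_h$, we conclude that $E(z^\circ)\lesssim\Lambda/k$. ∎

**Theorem 5.2.** *Let Assumption 1.1 hold with $\Lambda$ independent of $k$. Let $p\ge2$, and assume (4.10) and (5.1). Then*

$$\|u-u_h\|_{1,k}\le C\inf_{v\in V_h}\|u-v\|_{1,k},$$

*where $C$ depends only on $\Omega$, $\Lambda$, and the shape regularity. For $p=2+\lceil\log_2k\rceil$, there are uniformly shape-regular meshes that satisfy these hypotheses with $\dim V_h=O(k^d)$.*

*Proof.* By (4.11), Lemma 5.1 is applicable. Let $e$ and $w$ be as in the proof of Theorem 4.2, and let $y\in V$ solve $b(v,y)=(v,e)$ for all $v\in V$. By (4.3) and Lemma 5.1,

$$\|e\|^2=(w,y)_{1,k}\lesssim\Lambda k^{-1}\|w\|_{1,k}\|e\|.$$

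Together with (4.8) and (4.9), this proves quasi-optimality.

To construct the mesh, set $h_*:=c_1p/k$. Start from a fixed, suitably labeled triangulation. Repeatedly bisect the elements with $h_K>\min\{h_*,\inf_KH\}$ and restore conformity. The resulting meshes are uniformly shape-regular, and the number of elements created is bounded by a constant times the total number of marked elements [26].

The function $H$ is Lipschitz continuous uniformly in $k$. Hence $\min\{h_*,H\}\lesssim h_K$ on every marked element $K$. Summing a geometric series over the generations, we find

$$\#\mathcal T\lesssim1+h_*^{-d}+\int_\Omega H^{-d}.$$

Splitting the integral into the regions $r\ge a$ and $r<a$ gives, for $d\in\{2,3\}$,

$$\int_\Omega H^{-d}\lesssim k^{d/2}\Big(\int_0^\infty(a+s)^{-3d/4}\,ds+\int_0^a(k^{-2}+s)^{-3d/4}\,s\,ds\Big)\lesssim k^{d-1/4}.$$

Therefore $\dim V_h\lesssim p^d\,\#\mathcal T=O(k^d+p^dk^{d-1/4})=O(k^d)$. ∎
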